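\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\tC}{\widetilde C}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{The fibres of the Klein Prym maps in genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bor\'owka and Ortega states that the Prym map of \'etale Klein
coverings of genus 2 curves is injective, for non-isotropic as well as for
isotropic coverings. We give a short, self-contained proof of the
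non-isotropic statement, and we show that the isotropic statement is false:
that Prym map is generically two-to-one. We determine all its fibres, give
an explicit counterexample, and show that one additional sign restores
injectivity. Both cases follow from a single count of 2-torsion points.
\end{abstract}

\maketitle

\section{Introduction}

A covering of smooth complex curves $f:\tC\to H$ has a Prym variety
$P=(\ker\Nm_f)^0\subset J\tC$, polarised by the restriction $\Xi$ of the
theta divisor. The Prym--Torelli problem asks whether $(P,\Xi)$ determines
$f$. When $H$ is hyperelliptic one can hope to reduce the problem to a
question about points on $\PP^1$, following Mumford's description of the
\'etale double coverings of such curves \cite[p.~346]{M}.

This paper is about Klein coverings of genus 2 curves, that is, connected
\'etale Galois coverings with group $\ZZ_2^2$. They correspond to subgroups
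$V\simeq\ZZ_2^2$ of $JH[2]$, and $V$ may or may not be isotropic for the Weil
pairing. The main theorem of Bor\'owka and Ortega in \cite[Theorem 1.1]{BO2}
asserts that the Prym map is injective in both cases. They later extended the
non-isotropic case to hyperelliptic coverings of any genus \cite{BO3}, and
Bor\'owka and Shatsila treated the group $\ZZ_3^2$ in \cite{BS}.

Our aim is a simpler treatment of this theorem. It cannot be proved as
stated, because \emph{its isotropic half is false}. We know of no earlier
correction, and the statement is still quoted in \cite{BO3,BS}. We prove the
other assertions of the theorem in full, and replace the false one with a
description of every fibre. Two disjoint pairs of points of $\PP^1$ are
called \emph{harmonic} if a M\"obius transformation takes them to
$\{0,\infty\}$ and $\{1,-1\}$.

\begin{thm}\label{main}
The moduli space of Klein coverings of genus $2$ curves is the disjoint union
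of the non-isotropic locus $\cR_2^{ni}$, which parametrises six points of
$\PP^1$ with a distinguished triple, and the isotropic locus $\cR_2^{iso}$,
which parametrises six points of $\PP^1$ divided into three pairs.
\begin{enumerate}
\item The Prym map ${\Pr}^{ni}:\cR_2^{ni}\to\cA_3^{(1,1,4)}$ is injective.
\item The Prym map ${\Pr}^{iso}:\cR_2^{iso}\to\cA_3^{(1,2,2)}$ is not
injective. The fibre through a covering consists of one point if two of its
three pairs are harmonic, and of exactly two points otherwise.
\end{enumerate}
\end{thm}

For instance, the isotropic coverings given by
\[
\{0,\infty\},\ \{1,2\},\ \{4,-14\}\qquad\text{and}\qquad
\{0,\infty\},\ \{1,2\},\ \{-2,7\}
\]
have isomorphic polarised Prym varieties, although not even their base
curves are isomorphic (Example \ref{example}).

The proof starts from an isogeny $\varphi:A\to P$ of degree 16, where $A$ is
the product of the three elliptic curves that Mumford's construction attaches
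to the non-zero points of $V$. Such decompositions are known for all Klein
group actions \cite[Theorem 6.3]{RR}. The simplification is the observation
that $\varphi$ sends the 64 points of $A[2]$ into the group $f^*(JH[2])$,
which has 4 elements. This accounts for the whole kernel of $\varphi$, and so
computes $(P,\Xi)$ in both cases at once. Unlike \cite{BO2,BO3}, we do not
need to know whether $\tC$ is hyperelliptic, to count fixed points of
involutions, or to study quotient curves of genus 3, and we use nothing from
\cite{BO1}.

Several ingredients have antecedents. The last step in the non-isotropic
case, where one divides $P$ by a canonical subgroup and compares level
2-structures, is the one of \cite[Theorem 3.8]{BO2}. The equality of divisors
behind \eqref{key} appears for hyperelliptic $\tC$ in \cite[Section 4]{BO3},
and the isogeny $\psi$ of Proposition \ref{isoprym} appears in
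\cite[Lemma 4.13]{BO2}. The sign responsible for part (2) is familiar from
the work of Howe, Lepr\'evost and Poonen \cite[Section 4]{HLP}, where three
elliptic curves with marked points of order 2 are glued to a principally
polarised threefold in two ways.

Section \ref{sec:prel} recalls some standard facts and computes the Prym
variety of an arbitrary Klein covering. Parts (1) and (2) of Theorem
\ref{main} are proved in Sections \ref{sec:ni} and \ref{sec:iso}, which are
independent of each other.

\section{Preliminaries}\label{sec:prel}

We work over $\CC$, and curves are smooth and projective. A \emph{pair} is a
set of two distinct points of $\PP^1$.

\begin{defn}
Let $H$ be a curve of genus 2 and let $V\simeq\ZZ_2^2$ be a subgroup of
$JH[2]$. The \emph{Klein covering} of $(H,V)$ is the \'etale
$\ZZ_2^2$-covering $f:\tC\to H$ with $\ker(f^*:JH\to J\tC)=V$. The points of
$\cR_2^{iso}$, respectively $\cR_2^{ni}$, are the isomorphism classes of
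those $(H,V)$ for which the Weil pairing is trivial, respectively
non-trivial, on $V$.
\end{defn}

By the Hurwitz formula $\tC$ has genus 5, so $\dim P=3$.

\subsection{Branch points and 2-torsion points}
Let $x:H\to\PP^1$ be the hyperelliptic map, $B$ its set of six branch points,
and $w_b$ the point of $H$ over $b\in B$. We recall from
\cite[Section 5.2]{D} that
\[
S=\{a,b\}\longmapsto\eta_S=\eta_{ab}=[w_a-w_b]
\]
is a bijection from the pairs in $B$ to $JH[2]\setminus\{0\}$, and that the
Weil pairing of $\eta_S$ and $\eta_{S'}$ is $(-1)^{|S\cap S'|}$. For
$S\neq S'$, the sum $\eta_S+\eta_{S'}$ corresponds to the symmetric
difference of $S$ and $S'$ if they meet, and to $B\setminus(S\cup S')$ if
they do not. Therefore a subgroup $V=\{0,\eta_{S_1},\eta_{S_2},\eta_{S_3}\}$
is of exactly one of two kinds:
\begin{itemize}
\item non-isotropic, with $S_i=T\setminus\{t_i\}$ for a triple
$T=\{t_1,t_2,t_3\}\subset B$;
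\item isotropic, with $B=S_1\sqcup S_2\sqcup S_3$.
\end{itemize}
Every triple and every division into pairs occurs. The isomorphisms between
genus 2 curves are the lifts of the M\"obius transformations matching their
branch sets. This gives the first sentence of Theorem \ref{main}, the
configurations being taken up to projective equivalence.

Similarly, let $E_Q\to\PP^1$ be the double covering branched along a set $Q$
of four points, and $e_a$ its point over $a\in Q$. The three non-zero points
of $JE_Q[2]$ are the classes $[a,b]:=[e_a-e_b]$ with $a\ne b$. They correspond
bijectively to the three divisions
$Q=\{a,b\}\sqcup(Q\setminus\{a,b\})$ into two pairs.

\begin{lem}\label{four}
A M\"obius transformation $m$ with $m(Q)=Q'$ induces an isomorphism
$v:JE_Q\to JE_{Q'}$ such that
\begin{equation}\label{compat}
v([a,b])=[m(a),m(b)]\qquad\text{for all }a,b\in Q.
\end{equation}
Conversely, given an isomorphism $v:JE_Q\to JE_{Q'}$ and points $t\in Q$,
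$t'\in Q'$, there is a M\"obius transformation $m$ with $m(Q)=Q'$ and
$m(t)=t'$ that satisfies \eqref{compat}.
\end{lem}

\begin{proof}
For the first claim, lift $m$ to the double coverings. For the second,
identify $E_Q$ and $E_{Q'}$ with their Jacobians by taking $e_t$ and $e_{t'}$
as origins. The maps to $\PP^1$ become the quotients by $-1$, ramified at the
2-torsion points. Since $v$ commutes with $-1$, it descends to a M\"obius
transformation $m$, and $v(e_a)=e_{m(a)}$ for all $a\in Q$.
\end{proof}

\subsection{Facts about abelian varieties}
We regard a polarisation $L$ on an abelian variety $X$ as a positive definite
hermitian form on the tangent space. The kernel $K(L)$ of the associated
isogeny $X\to\widehat X$ is $\Lambda^\vee/\Lambda$, where $\Lambda$ is the
lattice of $X$ and $\Lambda^\vee$ is its dual for the imaginary part of $L$.
If $L$ has type $(d_1,\dots,d_n)$, then
$K(L)\simeq(\ZZ_{d_1}\times\dots\times\ZZ_{d_n})^2$. We use four facts.

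\begin{itemize}
\item[(A1)] If $\phi:Y\to X$ is an isogeny, then $\phi^*L$ determines $L$,
$\ker\phi\subset K(\phi^*L)$ and $|K(\phi^*L)|=(\deg\phi)^2|K(L)|$. This is
immediate from the description by lattices.

\item[(A2)] If $p:C'\to C$ is a covering of degree $n$, then the pullback of
the principal polarisation $\Theta_{C'}$ along $p^*:JC\to JC'$ is $n\Theta_C$
\cite[Lemma 12.3.1]{BL}.

\item[(A3)] If $Y,Z$ are complementary abelian subvarieties of a principally
polarised abelian variety $(X,L)$, then $K(L|_Y)\simeq K(L|_Z)$
\cite[Section 12.1]{BL}. This applies to $f^*JH$ and $P$ in $J\tC$.

\item[(A4)] Write $\Theta$ for the principal product polarisation on any
product $X_1\times X_2\times X_3$ of elliptic curves. For an elliptic curve
$F$ in the product (always passing through $0$), the degree $\Theta\cdot F$
is the sum of the degrees of the three projections $F\to X_i$. In particular,
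the three factors are the only elliptic curves of degree 1.
\end{itemize}

\subsection{The Prym variety of a Klein covering}
The type of $\Xi$ is found by a standard computation; compare
\cite[Section 2]{BS}.

\begin{lem}\label{type}
The polarisation $\Xi$ has type $(1,2,2)$ if $V$ is isotropic, and type
$(1,1,4)$ otherwise.
\end{lem}

\begin{proof}
By (A2), the polarisation induced on $f^*JH=JH/V$ is given by the hermitian
form $4\Theta_H$. Taking the dual lattice and applying (A3), we obtain
\[
K(\Xi)\simeq\{z\in JH: 2z\in V^\perp\}/V,
\]
where $V^\perp\subset JH[2]$ is the orthogonal of $V$ for the Weil pairing.
Since $|V^\perp|=|V|=4$, this group has order 16, so the type is $(1,2,2)$ or
$(1,1,4)$. The group is killed by 2 if and only if $V^\perp\subset V$, that
is, if and only if $V$ is isotropic.
\end{proof}

For $i=1,2,3$ put $E_i=E_{B\setminus S_i}$ and $A_i=JE_i$, and write
$[a,b]_i$ for the 2-torsion points of $A_i$. We view each $A_i$ as a
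subvariety of $A=A_1\times A_2\times A_3$. Let
\[
G=f^*(JH[2])\simeq JH[2]/V\simeq\ZZ_2^2 .
\]

\begin{prop}\label{prym}
There is an isogeny $\varphi:A\to P$ such that $\varphi^*\Xi=4\Theta$ and
\begin{equation}\label{key}
\varphi([a,b]_i)=f^*\eta_{ab}\qquad\text{for every pair }
\{a,b\}\subset B\setminus S_i .
\end{equation}
Moreover, $\ker\varphi\subset A[2]$ and $\varphi(A[2])=G$.
\end{prop}

\begin{proof}
For this proof, choose the coordinate $x$ so that $\infty\notin B$. Write $H$
as $y^2=\prod_{b\in B}(x-b)$ and put $q_i=\prod_{b\in S_i}(x-b)$. The divisor
of $q_i$ on $H$ is twice a divisor of class $\eta_{S_i}$. So the three
intermediate double coverings of $f$ are obtained by adjoining $\sqrt{q_i}$,
and the deck group $\Gamma$ of $f$ acts on these square roots by its three
non-trivial characters $\chi_i$. The functions $x$ and $y/\sqrt{q_i}$ define
a map $p_i:\tC\to E_i$ of degree 4 over $\PP^1$. Set
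\[
\varphi=p_1^*+p_2^*+p_3^*:A\lra J\tC .
\]

The involution of $E_i$ over $\PP^1$ acts on $A_i$ as $-1$, so $\Gamma$ acts
on $p_i^*A_i$ by $\chi_i$. Hence $f^*\circ\Nm_f=\sum_{g\in\Gamma}g$ vanishes
on the connected group $p_i^*A_i$, which therefore lies in $P$. The $\chi_i$
are distinct and $\Gamma$ preserves $\Theta_{\tC}$, so the tangent lines of
the $p_i^*A_i$ are mutually orthogonal. Together with (A2) this gives
$\varphi^*\Xi=4\Theta$. As this form is positive definite, $\varphi$ is an
isogeny onto $P$. By (A1) and Lemma \ref{type} we have
$4^6=16(\deg\varphi)^2$, so $\deg\varphi=16$.

For $b\in B\setminus S_i$, the divisors $p_i^*e_b$ and $f^*w_b$ are equal,
because each is half of the fibre of $\tC\to\PP^1$ over $b$. This proves
\eqref{key}. Thus $\varphi$ maps the group $A[2]$, of order 64, into the
group $G$, of order 4. Since $|\ker\varphi|=16$, the map $A[2]\to G$ is
surjective and its kernel is all of $\ker\varphi$.
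\end{proof}

\begin{cor}\label{quot}
There is an isogeny $\pi:P\to A$ with $\pi\varphi=2_A$ and $\varphi\pi=2_P$.
It satisfies $\ker\pi=G$ and $\pi^*\Theta=\Xi$.
\end{cor}

\begin{proof}
As $\ker\varphi\subset A[2]$, multiplication by 2 on $A$ factors as
$\pi\varphi$, with $\ker\pi=\varphi(A[2])=G$. The remaining claims follow
from $\varphi\pi\varphi=2\varphi$ and
$\varphi^*\pi^*\Theta=4\Theta=\varphi^*\Xi$.
\end{proof}

\section{Klein coverings: the non-isotropic case}\label{sec:ni}

Let $V$ be non-isotropic and put $U=B\setminus T$, so that $E_i$ is branched
along $U\cup\{t_i\}$. The three points $\eta_{ab}$ with $\{a,b\}\subset U$
form, together with $0$, a complement to $V$ in $JH[2]$. Hence their images
$\gamma_{ab}=f^*\eta_{ab}$ are the three non-zero points of $G$. By
\eqref{key}, for each $i$ the map $\varphi$ restricts to a bijection
\begin{equation}\label{level}
A_i[2]\lra G,\qquad [a,b]_i\longmapsto\gamma_{ab}\qquad(\{a,b\}\subset U).
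\end{equation}

\begin{thm}\label{ni}
The polarised Prym variety of a non-isotropic Klein covering determines the
covering.
\end{thm}

\begin{proof}
Let $\mu:(P,\Xi)\to(P',\Xi')$ be an isomorphism, where primes refer to a
second non-isotropic covering. Corollary \ref{quot}, (A1) and Lemma
\ref{type} give $G\subset K(\Xi)\simeq\ZZ_4^2$. So $G=K(\Xi)[2]$, and
therefore $\mu(G)=G'$. Thus $\mu$ descends to an isomorphism
$v:(A,\Theta)\to(A',\Theta)$ with $v\pi=\pi'\mu$. From
$\varphi'v\pi=2\mu=\mu\varphi\pi$ we get $\varphi'v=\mu\varphi$. By (A4), we
may renumber the $t_i'$ so that $v(A_i)=A_i'$.

The bijection $\mu:G\setminus\{0\}\to G'\setminus\{0\}$ matches the pairs in
$U$ with the pairs in $U'$, and any such matching comes from a bijection
$U\to U'$. After moving $B'$ by a M\"obius transformation we may therefore
assume that $U'=U$ and $\mu(\gamma_{ab})=\gamma'_{ab}$. Then \eqref{level}
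gives $v([a,b]_i)=[a,b]'_i$ for all pairs $\{a,b\}\subset U$.

Now apply Lemma \ref{four} to $v:A_i\to A_i'$ and the points $t_i,t_i'$. It
gives a M\"obius transformation $m$ with $m(t_i)=t_i'$ and $m(U)=U$, which by
\eqref{compat} preserves each pair in $U$. So $m$ fixes the three points of
$U$ and is the identity. Hence $t_i=t_i'$ for every $i$, that is,
$(B,T)=(B',T')$.
\end{proof}

\section{Klein coverings: the isotropic case}\label{sec:iso}

Now let $B=S_1\sqcup S_2\sqcup S_3$. Throughout this section
$\{i,j,k\}=\{1,2,3\}$. The curve $E_i$ is branched along $S_j\sqcup S_k$, and
we let $\alpha_i\in A_i[2]$ be the point corresponding to this division. We
shall see that the Prym variety records only the relative position of the
pairs taken two at a time.

\subsection{Three pairs of points on the line}
Let $W$ be the space of binary quadratic forms $q=r_0+r_1x+r_2x^2$, where
$r_2=0$ means that $\infty$ is a root. The discriminant is the quadratic form
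of the non-degenerate symmetric bilinear form
\[
\langle q,q'\rangle=r_1r_1'-2r_0r_2'-2r_2r_0'.
\]
Every pair is the set of roots of a form $q$ with $\langle q,q\rangle=1$,
unique up to sign. We call such a $q$ a unit vector. The action of
$SL_2(\CC)$ on $W$ has image $SO(W)$, and $O(W)=SO(W)\times\{\pm1\}$. So two
lists of pairs are projectively equivalent if and only if their unit vectors,
taken with suitable signs, differ by an isometry of $W$.

Let $q,q'$ be unit vectors. Moving the first pair to $\{0,\infty\}$, we may
take $q=\pm x$, and then $\langle q,q'\rangle^2=(r_1')^2=1+4r_0'r_2'$. Hence
the two pairs are disjoint if and only if $\langle q,q'\rangle\ne\pm1$, and
harmonic if and only if $\langle q,q'\rangle=0$.

From now on let $q_i$ be a unit vector with roots $S_i$, and put
\[
c_i=\langle q_j,q_k\rangle,\qquad
c=(c_1,c_2,c_3)\in(\CC\setminus\{\pm1\})^3 .
\]
We write $[c]$ for the class of $c$ modulo permutations of the coordinates
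and changes of an \emph{even} number of signs.

\begin{lem}\label{gram}
\leavevmode
\begin{enumerate}
\item The map $(H,V)\mapsto[c]$ is a bijection from $\cR_2^{iso}$ to the set
of all classes of points of $(\CC\setminus\{\pm1\})^3$.
\item The number $c_i^2$ and the isomorphism class of $(A_i,\alpha_i)$
determine each other, by a rule independent of $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $s\neq0$ with $s^2=1-c_3^2$, and extend $q_1$ and $(q_2-c_3q_1)/s$ to
an orthonormal basis of $W$. In this basis
\[
q_1=(1,0,0),\qquad q_2=(c_3,s,0),\qquad q_3=(c_2,r,z),
\]
where $r=(c_1-c_2c_3)/s$ and $z^2=1-c_2^2-r^2$. Reversing the third basis
vector changes the sign of $z$. So $c$ determines $(q_1,q_2,q_3)$ up to
isometry, and the same formulas show that every
$c\in(\CC\setminus\{\pm1\})^3$ occurs. Replacing $q_i$ with $-q_i$ changes
the signs of $c_j$ and $c_k$, and renumbering the pairs permutes the
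coordinates of $c$. This proves (1).

The formulas for $q_1$ and $q_2$ show that two disjoint pairs, in either
order, are classified up to projective equivalence by the square of the
product of their unit vectors. By Lemma \ref{four}, the projective
equivalence class of $\{S_j,S_k\}$ and the isomorphism class of
$(A_i,\alpha_i)$ determine each other. This proves (2).
\end{proof}

\subsection{The fibres of the Prym map}

\begin{prop}\label{isoprym}
Two isotropic Klein coverings have isomorphic polarised Prym varieties if and
only if, after renumbering, $(A_i,\alpha_i)\simeq(A_i',\alpha_i')$ for
$i=1,2,3$.
\end{prop}

\begin{proof}
By \eqref{key} we have $\varphi(\alpha_i)=f^*\eta_{S_j}=0$. Choose a point
$b_i$ in each $S_i$. The two points of
$A_i[2]\setminus\langle\alpha_i\rangle$ are $[b_j,b_k]_i$ and
$[b_j,b_k]_i+\alpha_i$, and $\varphi$ sends both to
$\gamma_i:=f^*\eta_{b_jb_k}$. The points $\gamma_1,\gamma_2,\gamma_3$ are
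non-zero, because $\eta_{b_jb_k}\notin V$, and their sum is zero. So they are
the three non-zero points of $G$. Since $\ker\varphi\subset A[2]$, we obtain
\begin{equation}\label{kernel}
\ker\varphi=\{(a_1,a_2,a_3)\in A[2]:\
a_i\in\langle\alpha_i\rangle\text{ for all $i$ or for no $i$}\}.
\end{equation}

Suppose that we are given isomorphisms $(A_i,\alpha_i)\to(A_i',\alpha_i')$.
Their product $A\to A'$ preserves $4\Theta$, and by \eqref{kernel} it carries
$\ker\varphi$ onto $\ker\varphi'$. It therefore descends to an isomorphism
$P\to P'$, which preserves the polarisations by (A1).

For the converse we recover the $(A_i,\alpha_i)$ from $(P,\Xi)$. By
\eqref{kernel}, the elliptic curve $F_i=\varphi(A_i)$ is
$A_i/\langle\alpha_i\rangle$, and the addition map
\[
\psi:F_1\times F_2\times F_3\lra P
\]
has kernel $\{0,(\gamma_1,\gamma_2,\gamma_3)\}$. Also $\psi^*\Xi=2\Theta$,
since both sides pull back to $4\Theta$ on $A$. In particular
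$\Xi\cdot F_i=2$.

We claim that the $F_i$ are the only elliptic curves $F\subset P$ with
$\Xi\cdot F=2$. Given such an $F$, let $\widetilde F$ be the identity
component of $\psi^{-1}(F)$ and let $d\in\{1,2\}$ be the degree of
$\widetilde F\to F$. The projection formula gives
$\Theta\cdot\widetilde F=d$. If $d=2$, then $\widetilde F$ contains
$(\gamma_1,\gamma_2,\gamma_3)$, so its three projections are non-zero and
(A4) gives $\Theta\cdot\widetilde F\ge3$, which is absurd. Hence $d=1$, and
$\widetilde F$ is one of the factors by (A4). This proves the claim.

So $(P,\Xi)$ determines the curves $F_i$ up to order, and then $\ker\psi$
determines the points $\gamma_i\in F_i$. Finally, $\pi\varphi=2_A$ shows that
$\pi:F_i\to A_i$ has kernel $\varphi(A_i[2])=\langle\gamma_i\rangle$ and maps
$F_i[2]$ onto $\langle\alpha_i\rangle$. Therefore
$(A_i,\langle\alpha_i\rangle)\simeq
(F_i/\langle\gamma_i\rangle,\,F_i[2]/\langle\gamma_i\rangle)$.
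\end{proof}

We identify $\cR_2^{iso}$ with the set of classes $[c]$ by Lemma \ref{gram}.
Since $c_i=0$ means that $S_j$ and $S_k$ are harmonic, the next result
completes the proof of Theorem \ref{main}.

\begin{thm}\label{iso}
The fibre of ${\Pr}^{iso}$ through $[c]$ is $\{[c],[-c]\}$. These two classes
coincide if and only if $c_1c_2c_3=0$.
\end{thm}

\begin{proof}
By Proposition \ref{isoprym} and Lemma \ref{gram}, the fibre consists of the
classes $[(\pm c_1,\pm c_2,\pm c_3)]$. An even number of minus signs gives
$[c]$, and an odd number gives $[-c]$. The product $c_1c_2c_3$ depends only
on $[c]$ and changes sign when $c$ does, so $[c]\neq[-c]$ if it is non-zero.
If $c_i=0$, then $-c$ is obtained from $c$ by changing only the signs of
$c_j$ and $c_k$, so $[c]=[-c]$.
\end{proof}

The same proof gives a corrected Torelli statement.

\begin{cor}
The polarised Prym variety determines $c_1c_2c_3$ up to sign, and the map
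\[
\cR_2^{iso}\lra\cA_3^{(1,2,2)}\times\CC,\qquad
(H,V)\longmapsto\bigl((P,\Xi),\,c_1c_2c_3\bigr)
\]
is injective.\qed
\end{cor}

\begin{exa}\label{example}
Take $S_1=\{0,\infty\}$, $S_2=\{1,2\}$, and either $S_3=\{4,-14\}$ or
$S_3'=\{-2,7\}$. The unit vectors
\[
q_1=x,\quad q_2=x^2-3x+2,\quad q_3=\frac{x^2+10x-56}{18},\quad
q_3'=\frac{x^2-5x-14}{9}
\]
give $c=(\frac{13}{3},\frac59,-3)$ and $c'=(\frac{13}{3},-\frac59,-3)$. By
Theorem \ref{iso} these are two different points of $\cR_2^{iso}$ with the
same polarised Prym variety.

In fact the base curves
\[
y^2=x(x-1)(x-2)(x-4)(x+14),\qquad y^2=x(x-1)(x-2)(x+2)(x-7)
\]
are not isomorphic. For real points $z_1<z_2<z_3<z_4\le\infty$, the negative
values among the six cross-ratios are $-\rho^{\pm1}$, where
\[
\rho=\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_2)(z_4-z_1)}.
\]
The branch points $-14,1,2,\infty$ of the first curve have $\rho=15$. For the
second curve, the quadruples of branch points containing $\infty$ have
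$\frac18\le\rho\le8$, and the other five have
$\rho=\frac12,\frac43,\frac59,\frac53,\frac57$.
\end{exa}

\begin{rem}
The proof of injectivity in \cite[Theorem 4.11]{BO2} writes $P$ as
$JC_j/\langle\alpha\rangle$, where $C_j$ is a genus 3 quotient of $\tC$ and
$\alpha$ is a point of order 2, and then rebuilds the covering from $C_j$
with its $\ZZ_2^2$-action. The missing step is that $(P,\Xi)$ should
determine $C_j$ with this action. It does not: each of the two coverings in a
general fibre gives such a presentation of the same $(P,\Xi)$.
\end{rem}

\begin{thebibliography}{HLP}

\bibitem[BL]{BL} C.~Birkenhake, H.~Lange, \emph{Complex Abelian Varieties},
2nd ed., Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[BO1]{BO1} P.~Bor\'owka, A.~Ortega, \emph{Hyperelliptic curves on
$(1,4)$-polarised abelian surfaces}, Math. Z. 292 (2019), 193--209.

\bibitem[BO2]{BO2} P.~Bor\'owka, A.~Ortega, \emph{Klein coverings of genus 2
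curves}, Trans. Amer. Math. Soc. 373 (2020), 1885--1907. Statements and their
numbers are quoted from arXiv:1904.05962.

\bibitem[BO3]{BO3} P.~Bor\'owka, A.~Ortega, \emph{Involutions on
hyperelliptic curves and Prym maps}, arXiv:2302.13041.

\bibitem[BS]{BS} P.~Bor\'owka, A.~Shatsila, \emph{Pryms of
$\ZZ_3\times\ZZ_3$ coverings of genus 2 curves}, arXiv:2503.23041.

\bibitem[D]{D} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern
View}, Cambridge University Press, 2012.

\bibitem[HLP]{HLP} E.~W.~Howe, F.~Lepr\'evost, B.~Poonen, \emph{Large torsion
subgroups of split Jacobians of curves of genus two or three}, Forum Math. 12
(2000), 315--364.

\bibitem[M]{M} D.~Mumford, \emph{Prym varieties I}, in: Contributions to
Analysis, Academic Press, 1974, 325--350.

\bibitem[RR]{RR} S.~Recillas, R.~Rodr\'iguez, \emph{Prym varieties and
fourfold covers}, arXiv:math/0303155.

\end{thebibliography}

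\end{document}
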